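\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\la{\langle}
\def\ra{\rangle}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\RM{\mathbb{R}}
\def\HM{\mathbb{H}}
\def\SM{\mathbb{S}}
\def\id{\mathrm{id}}
\def\tr{\mathrm{tr}}
\def\scal{\mathrm{scal}}
\def\dv{\mathrm{div}}
\def\ImH{\mathrm{Im}\,\mathbb{H}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}
\theoremstyle{definition}
\newtheorem{ere}[epr]{Remark}

\title{Generalized Killing spinors and Hopf vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the classification, due to Moroianu and Semmelmann, of generalized Killing spinors on $\SM^3$ having constant scalar product with a Killing spinor. The argument rests on a single integral formula and only requires that the scalar product does not change sign. It includes a proof of the theorem of Gluck and Gu on divergence-free geodesic vector fields, on which the original proof depends.
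\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the solutions, on the round sphere $\SM^3$, of the spinorial equation
\beq\label{def}
\nabla_X\Psi=A(X)\cdot\Psi\qquad\forall X\in\mathrm{T}\SM^3,
\eeq
where $A$ is a field of symmetric endomorphisms. They are called {\it generalized Killing spinors} \cite{bgm}, the Killing spinors with constant $\pm\frac12$ being the solutions with $A=\pm\frac12\id$. Moroianu and Semmelmann \cite{ms} related them to Lagrangian graphs in the nearly K\"ahler manifold $S^3\times S^3$ (see \cite{u26} for a recent extension to other $3$-manifolds). Their main result \cite[Theorem 5.2]{ms} compares $\Psi$ with a fixed unit Killing spinor $\Phi$ with constant $\frac12$. It states that if the function $\alpha=\la\Psi,\Phi\ra$ is constant, then $\Psi$ is either a Killing spinor with constant $\frac12$, or the Clifford product of such a spinor with a right-invariant vector field.

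The proof in \cite{ms} rewrites \eqref{def} as a non-linear system for $\alpha$ and a vector field, and for $\alpha\neq0$ solves a Riccati equation along the orbits of this field. Both for $\alpha=0$ and for $\alpha\ne0$ it then appeals to a theorem of Gluck and Gu \cite{gg01}: a divergence-free geodesic unit vector field on $\SM^3$ is a Hopf vector field, i.e.\ it is left or right-invariant. This theorem is in fact equivalent to the case $\alpha=0$. Gluck and Gu obtain it from the classification of great circle fibrations by distance-decreasing maps $\SM^2\to\SM^2$, due to Gluck and Warner \cite{gw83}, by showing that the relevant map is holomorphic and applying Liouville's theorem. Harris and Paternain \cite{hp} gave a more conceptual derivation of the holomorphicity. Peralta-Salas and Slobodeanu \cite{ps} found a different proof in the special case of eigenfields of the curl operator, based on a classification of harmonic morphisms.

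Our proof uses none of these results. Following \cite{ms}, we represent a unit spinor by a map $f:\SM^3\to\SM^3\subset\HM$, whose real part is $\alpha$. We first show that for every generalized Killing spinor there is a real function $h$ such that
$$|df|^2=h(h-2)\qquad\hbox{and}\qquad\int_{\SM^3}hf=0 .$$
The first identity prevents $h$ from changing sign. By the second one, $f$ is then constant as soon as it takes values in an open hemisphere. This already settles the case where $\alpha$ is a non-zero constant.

We next consider the case $\alpha=0$, in which the inversion of the group $\SM^3$ produces a second generalized Killing spinor. If $f$ is not constant, the same integral formula shows that the map representing this second spinor takes values in an open hemisphere. This map is thus constant, which concludes the proof. Here we borrow one idea from Gluck and Warner, namely their criterion for two great circles to meet and the resulting sign argument. We prove it in a few lines in Lemma \ref{circles}. The fact that a great circle fibration gives rise to a map into a hemisphere also belongs to their theory, but we obtain it directly by integration.

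The resulting statement, Theorem \ref{theo}, is slightly stronger than the one in \cite{ms}, since $\alpha$ is only assumed not to change sign. We end with the corresponding statement for Lagrangian graphs.

\section{Spinors on $\SM^3$}

In this section we fix the notation, which is essentially that of \cite{ms}, and express \eqref{def} in terms of quaternions. All maps and sections are smooth, and repeated indices are summed from $1$ to $3$.

Let $\SM^3$ be the group of unit quaternions and $\SM^2:=\SM^3\cap\ImH$. The scalar product on $\HM$ is $\la p,q\ra=\mathrm{Re}(p\bar q)$, and for $x,y\in\ImH\cong\RM^3$ one has
$$xy=-\la x,y\ra+x\times y .$$
The tangent vectors at $g\in\SM^3$ are the quaternions $gx$ with $x\in\ImH$. We put $(e_1,e_2,e_3):=(i,j,k)$ and $X_i(g):=ge_i$. These left-invariant vector fields form an orthonormal frame $u$, which we declare to be positive, and they satisfy
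\beq\label{br}
[X_1,X_2]=2X_3,\qquad [X_2,X_3]=2X_1,\qquad [X_3,X_1]=2X_2 .
\eeq
Being Killing vector fields, they are divergence-free. In particular $\int_{\SM^3}X_i(\varphi)=0$ for every function $\varphi$.

A lift $\tilde u$ of $u$ to the spin structure identifies spinors with functions $f:\SM^3\to\HM$, and we write $\Psi=[\tilde u,f]$. The Clifford product with $gx$ is the left multiplication by $x$. The Levi-Civita connection is given by $\nabla_{gx}X_j=g[\frac12x,e_j]$, so its lift to spinors is
\beq\label{cov}
\nabla_{gx}\Psi=[\tilde u,\,df(gx)+\tfrac12xf] .
\eeq
The Killing spinors with constant $\frac12$ are therefore exactly those for which $f$ is constant. We fix $\Phi:=[\tilde u,1]$. Then $\Psi=[\tilde u,f]$ decomposes as
\beq\label{valpha}
\Psi=V\cdot\Phi+\alpha\Phi,\qquad V_g:=g\,\mathrm{Im}f(g),\qquad\alpha:=\mathrm{Re}f=\la\Psi,\Phi\ra .
\eeq

Since the Clifford product with a vector is skew-symmetric, the solutions of \eqref{def} have constant length. It is thus enough to consider maps $f:\SM^3\to\SM^3$. For such a map we define endomorphisms $M_g$ of $\ImH$ and a function $Df:\SM^3\to\HM$ by
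$$M_g(x):=df(gx)f(g)^{-1},\qquad Df:=e_iX_i(f) .$$
By \eqref{cov}, the Dirac operator corresponds to $D-\frac32$. The next lemma is a form of the well known fact that, for unit spinors in dimension $3$, \eqref{def} is a Dirac equation with real potential.

\begin{elem}\label{dirac}
For $f:\SM^3\to\SM^3$ the following conditions are equivalent:
\begin{enumerate}
\item $[\tilde u,f]$ is a generalized Killing spinor;
\item $M_g$ is symmetric for every $g$;
\item $e_i\times M_g(e_i)=0$ for every $g$;
\item $Df=hf$ for some real function $h$.
\end{enumerate}
\end{elem}

\begin{proof}
By \eqref{cov}, there is a unique endomorphism field $A$ for which \eqref{def} holds, and in the frame $u$ it is $A=M+\frac12\id$. Hence (1) is equivalent to (2). The components of $e_i\times M(e_i)$ are those of the skew-symmetric endomorphism $M-M^*$, so (2) is equivalent to (3). Finally,
$$(Df)f^{-1}=e_iM(e_i)=-\tr M+e_i\times M(e_i),$$
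which is real if and only if (3) holds.
\end{proof}

\section{An integral formula}

Throughout this section $[\tilde u,f]$ is a generalized Killing spinor of unit length, and $h$ is the real function with $Df=hf$.

\begin{epr}\label{int}
The following identities hold:
\beq\label{key}
|df|^2=h(h-2),\qquad\int_{\SM^3}hf=0 .
\eeq
In particular $h$ does not change sign, and if $h$ vanishes identically then $f$ is constant.
\end{epr}

\begin{proof}
The function $hf=e_iX_i(f)$ has zero integral because each $X_i(f)$ does. To obtain the first identity we compute $D^2f$ in two ways. From \eqref{br} we get
$$D^2f=e_ie_jX_i(X_j(f))=-X_i(X_i(f))+2Df=-X_i(X_i(f))+2hf,$$
while on the other hand
$$D^2f=D(hf)=X_i(h)e_if+h^2f .$$
We take the scalar product of both expressions with $f$. We have $\la e_if,f\ra=0$, and differentiating $|f|^2=1$ twice gives $-\la X_i(X_i(f)),f\ra=|df|^2$. Hence $|df|^2+2h=h^2$.

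It follows that $h$ takes no value in the interval $(0,2)$. As $\SM^3$ is connected, either $h\le0$ everywhere or $h\ge2$ everywhere. If $h\equiv0$, then $df=0$.
\end{proof}

\begin{ere}
The first identity in \eqref{key} is the constraint equation $\scal=4(\tr A)^2-4\,\tr A^2$, satisfied by all non-zero generalized Killing spinors (cf.\ \cite[Section 2]{ms14}), written for $\SM^3$ in terms of $f$.
\end{ere}

\begin{ecor}\label{hemi}
Assume that for some $c\in\HM$ the function $\beta:=\la f,c\ra$ does not change sign and is not identically zero. Then $f$ is constant.
\end{ecor}

\begin{proof}
By Proposition \ref{int}, the function $h\beta$ does not change sign and has zero integral, so it vanishes. Then $\beta^2|df|^2=\beta^2h(h-2)=0$, i.e.\ $\beta\,df=0$. In particular $\beta\,d\beta=0$, so $\beta^2$ is constant. This constant is non-zero by assumption, whence $df=0$.
\end{proof}

\section{Geodesic vector fields}

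We now turn to the case $\alpha=0$. A unit vector field $V$ on $\SM^3$ can be written in two ways,
\beq\label{lr}
V_g=gf(g)=\hat f(g)g,\qquad\hbox{with}\quad f,\hat f:\SM^3\to\SM^2 .
\eeq
It is left-invariant if $f$ is constant and right-invariant if $\hat f$ is constant. By \eqref{valpha}, the unit spinors with $\alpha=0$ are exactly the spinors $V\cdot\Phi=[\tilde u,f]$. We start with a direct proof of an observation made in \cite[Section 5]{ms}.

\begin{elem}\label{geod}
Let $V$ be a unit vector field. Then $V\cdot\Phi$ is a generalized Killing spinor if and only if $\nabla_VV=0$ and $\dv\,V=0$.
\end{elem}

\begin{proof}
Since $V=\la f,e_i\ra X_i$, we have $\dv\,V=\la X_i(f),e_i\ra$. The derivative of the $\HM$-valued function $g\mapsto gf(g)$ in the direction of $V$ is $gf^2+gV(f)=-g+gV(f)$, and taking its tangential part gives $\nabla_VV=gV(f)$.

Now $f^{-1}=-f$, and $X_i(f)$ is imaginary and orthogonal to $f$. Thus $M(e_i)=f\times X_i(f)$ and
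$$e_i\times M(e_i)=\la e_i,X_i(f)\ra f-\la e_i,f\ra X_i(f)=(\dv\,V)f-V(f).$$
The two terms on the right are orthogonal, so the claim follows from Lemma \ref{dirac}.
\end{proof}

If $V$ is geodesic, its orbit through a point $p$ is the great circle
$$C_p=\{p(\cos t+f(p)\sin t)\ |\ t\in\RM\}.$$
The following lemma is due to Gluck and Warner (cf.\ \cite[Section 5]{gw83}).

\begin{elem}\label{circles}
Let $V$ be a geodesic unit vector field and $p\in\SM^3$. Then the function
$$L_p(q):=\la\hat f(p),\hat f(q)\ra-\la f(p),f(q)\ra$$
is either everywhere positive or everywhere negative on $\SM^3\setminus C_p$.
\end{elem}

\begin{proof}
We have $\hat f(p)=pf(p)p^{-1}$, and the quaternions commuting with $f(p)$ are the real linear combinations of $1$ and $f(p)$. Consequently
$$C_p=\{g\in\SM^3\ |\ gf(p)g^{-1}=\hat f(p)\},$$
and the same holds with $q$ in place of $p$. Suppose that $L_p(q)=0$. The pairs of unit vectors $(f(p),f(q))$ and $(\hat f(p),\hat f(q))$ then form the same angle, so some rotation of $\ImH$ maps the first pair to the second. This rotation is the conjugation by some $g\in\SM^3$, which therefore lies in $C_p\cap C_q$. Two orbits of $V$ which meet are equal, so $q\in C_p$.

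Thus $L_p$ has no zero on $\SM^3\setminus C_p$. The lemma follows, since the complement of a great circle in $\SM^3$ is connected.
\end{proof}

We can now prove the theorem of Gluck and Gu \cite[Theorem A]{gg01}.

\begin{epr}\label{hopf}
A divergence-free geodesic unit vector field $V$ on $\SM^3$ is left-invariant or right-invariant.
\end{epr}

\begin{proof}
We assume that $f$ is not constant and show that $\hat f$ is. By Lemma \ref{geod}, $[\tilde u,f]$ is a generalized Killing spinor. By Proposition \ref{int}, the corresponding function $h$ does not change sign, is not identically zero, and satisfies $\int_{\SM^3}hf=0$. Setting $c:=\int_{\SM^3}h\hat f$, we get for every $p\in\SM^3$
\beq\label{pos}
\la\hat f(p),c\ra=\Big\la\hat f(p),\int_{\SM^3}h\hat f\Big\ra-\Big\la f(p),\int_{\SM^3}hf\Big\ra=\int_{\SM^3}hL_p\neq0,
\eeq
where the last step uses Lemma \ref{circles} and the fact that $C_p$ has measure zero.

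The inversion $\iota(g):=g^{-1}$ is an isometry of $\SM^3$, so $W:=-\iota_*V$ is again a divergence-free geodesic unit vector field. From \eqref{lr} we obtain
$$W_{g^{-1}}=g^{-1}V_g\,g^{-1}=g^{-1}\hat f(g),$$
that is, $W\cdot\Phi=[\tilde u,\hat f\circ\iota]$. This is a generalized Killing spinor by Lemma \ref{geod}, and $\la\hat f\circ\iota,c\ra$ is nowhere zero by \eqref{pos}. Corollary \ref{hemi} shows that $\hat f\circ\iota$ is constant.
\end{proof}

Putting these results together we obtain \cite[Theorem 5.2]{ms}, under a weaker hypothesis.

\begin{ath}\label{theo}
Let $\Psi$ be a generalized Killing spinor on $\SM^3$. Assume that $\alpha=\la\Psi,\Phi\ra$ is constant or, more generally, that it does not change sign. Then either $\Psi$ is a Killing spinor with constant $\frac12$, or $\Psi=V\cdot\Phi$ for some right-invariant vector field $V$.
\end{ath}

\begin{proof}
We may assume that $\Psi=[\tilde u,f]$ has unit length. If $\alpha=\la f,1\ra$ is not identically zero, then $f$ is constant by Corollary \ref{hemi}, so $\Psi$ is a Killing spinor with constant $\frac12$.

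If $\alpha\equiv0$, then $\Psi=V\cdot\Phi$ for a unit vector field $V$, which is geodesic and divergence-free by Lemma \ref{geod}. By Proposition \ref{hopf}, either $V$ is right-invariant, or it is left-invariant, and in the latter case $f$ is again constant.
\end{proof}

\begin{ere}
Both cases occur. Indeed, a right-invariant unit vector field is a Killing vector field of constant length, hence geodesic and divergence-free, and Lemma \ref{geod} applies. The assumption on $\alpha$ cannot be dropped: by \eqref{cov}, the map $f(g)=g^{-1}$ defines a Killing spinor with constant $-\frac12$, for which $\alpha(g)=\mathrm{Re}\,g$.
\end{ere}

Finally we consider Lagrangian graphs. Up to a constant factor, the fundamental $2$-form of the nearly K\"ahler manifold $S^3\times S^3$ is given at $(g_1,g_2)$ by
$$\Omega\big((g_1x_1,g_2x_2),(g_1y_1,g_2y_2)\big)=\la x_1,y_2\ra-\la x_2,y_1\ra$$
(cf.\ \cite[Section 4]{ms}), and a $3$-dimensional submanifold is called Lagrangian if $\Omega$ vanishes on it. The following statement was obtained in \cite[Corollary 5.3]{ms} for maps into $\SM^2$.

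\begin{ecor}
Let $F:\SM^3\to\SM^3$ take values in the closed hemisphere $\{\mathrm{Re}\ge0\}$. If the graph of $F$ is Lagrangian, then $F$ is constant or $F(g)=g^{-1}bg$ for some $b\in\SM^2$.
\end{ecor}

\begin{proof}
Put $f(g):=F(g)^{-1}$. The tangent vectors to the graph are $(gx,-F(g)M_g(x))$ with $x\in\ImH$, and the value of $\Omega$ on two of them is $\la M_g(x),y\ra-\la x,M_g(y)\ra$. By Lemma \ref{dirac}, $[\tilde u,f]$ is thus a generalized Killing spinor, with $\alpha=\mathrm{Re}\,F\ge0$. Theorem \ref{theo} shows that either $f$ is constant, or $gf(g)=ag$ for some $a\in\SM^2$. In the second case $F(g)=g^{-1}bg$ with $b=-a$.
\end{proof}

\labelsep .5cm

\begin{thebibliography}{9}

\bibitem{bgm} C.~B\"ar, P.~Gauduchon, A.~Moroianu, {\it Generalized cylinders in semi-Riemannian and spin geometry}, Math. Z. {\bf 249} (2005), 545--580.

\bibitem{gg01} H.~Gluck, W.~Gu, {\it Volume-preserving great circle flows on the $3$-sphere}, Geom. Dedicata {\bf 88} (2001), 259--282.

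\bibitem{gw83} H.~Gluck, F.~Warner, {\it Great circle fibrations of the three-sphere}, Duke Math. J. {\bf 50} (1983), 107--132.

\bibitem{hp} A.~Harris, G.~P.~Paternain, {\it Conformal great circle flows on the three-sphere}, arXiv:1308.6591.

\bibitem{ms} A.~Moroianu, U.~Semmelmann, {\it Generalized Killing spinors and Lagrangian graphs}, Differential Geom. Appl. {\bf 37} (2014), 141--151.

\bibitem{ms14} A.~Moroianu, U.~Semmelmann, {\it Generalized Killing spinors on spheres}, Ann. Global Anal. Geom. {\bf 46} (2014), 129--143.

\bibitem{ps} D.~Peralta-Salas, R.~Slobodeanu, {\it Contact structures and Beltrami fields on the torus and the sphere}, arXiv:2004.10185.

\bibitem{u26} F.~Ueno, {\it Generalized Killing spinors as Lagrangian sections of principal spin bundles}, arXiv:2609.26813.

\end{thebibliography}

\end{document}
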